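\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\title{An elementary proof of non-concentration\\ for the chromatic number of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Heckel's theorem that $\chi(G_{n,\frac12})$ cannot be confined with high probability to intervals of length $n^{\frac14-\varepsilon}$. The earlier proofs need the value of the chromatic number up to an error of $o(n/\log^2 n)$, whereas this one needs only the first moment lower bound.
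\end{abstract}

\section{Introduction}

Let $G_{n,p}$ be the random graph on $n$ labelled vertices in which the edges appear independently with probability $p$. Its \emph{chromatic number} $\chi(G_{n,p})$ is the least number of independent sets into which the vertices can be partitioned. For $p=\frac12$, the order of growth was determined by Grimmett and McDiarmid~\cite{GM}, and Bollob\'as~\cite{B88} proved that whp\footnote{We write \emph{whp} (with high probability) for ``with probability tending to $1$''. Logarithms without a subscript are natural.} $\chi(G_{n,\frac12})\sim n/(2\log_2 n)$. The following refinement combines a lower bound of Panagiotou and Steger with an upper bound of Heckel. We quote it only for comparison.

\begin{theorem}[\cite{PS,H18}]\label{theorem:estimate}
The random graph $G_{n,\frac12}$ whp has chromatic number
\[
 \frac{n}{2\log_2 n-2\log_2\log_2 n-2}+o\left(\frac{n}{\log^2 n}\right).
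\]
\end{theorem}

The two halves of this result differ greatly in difficulty. The lower bound is a union bound. The upper bound is the subject of a forty-page paper, and rests on a second moment analysis of the number of colourings together with martingale concentration.

The fluctuations of the chromatic number are much smaller than the error term above. Shamir and Spencer~\cite{SS} bounded them by about $\sqrt n$ for every $p$, and Alon saved a factor of $\log n$ for constant $p$ (see~\cite{Scott}). For $p<n^{-\frac12-\varepsilon}$, Alon and Krivelevich~\cite{AK} showed that two values suffice. Erd\H{o}s~\cite{E} and Bollob\'as~\cite{B04} asked for bounds in the opposite direction, and Heckel~\cite{H21} gave the first answer: if $c<\frac14$, then intervals of length $n^c$ cannot contain $\chi(G_{n,\frac12})$ whp. Heckel and Riordan~\cite{HR} later extended this to all $c<\frac12$, and with an estimate of Heckel and Panagiotou~\cite{HP} they came within a power of $\log n$ of the upper bound.

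These proofs compare two random graphs which differ by a number of large independent sets, and then chain many such comparisons. In~\cite{H21} the comparison comes from Poisson approximation and a coupling of two conditioned graphs. In~\cite{HR} it is obtained more simply, by planting one independent set at a time. Both papers then rely on the hard half of Theorem~\ref{theorem:estimate} to determine how fast the chromatic number grows along the chain. Heckel~\cite[\S3]{H21} points out that an error term of $O(n/\log^2 n)$ would already be too large for her argument.

The purpose of this note is to prove Heckel's theorem without using any upper bound on the chromatic number. We obtain it in the following slightly stronger form.

\begin{theorem}\label{theorem:main}
Fix $c<\frac14$, and for each $n$ let $I_n$ be an interval of length at most $n^c$. Then
\[
 \Pb\left(\chi(G_{n,\frac12})\in I_n\right)<\frac23
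\]
for infinitely many $n$. In particular, it is not the case that $\chi(G_{n,\frac12})\in I_n$ whp.
\end{theorem}

The idea is that narrow concentration would itself supply an upper bound, and that this bound is too good to be true. It would allow us to build up the whole random graph from independent sets of nearly maximum size, paying essentially one colour for each. For a suitable choice of the sizes, the result beats the first moment lower bound.

The chaining is due to Heckel~\cite{H21}, and Lemma~\ref{lemma:step} below is a version of the planting argument of Heckel and Riordan~\cite{HR}. In a range where $p\to1$, Yan~\cite{Yan} also plays such a chain against a simple counting bound, there on the size of a triangle matching. What is new here is the choice of sizes in~\eqref{eq:def}, along with the observation (Lemma~\ref{lemma:surplus}) that their rounding errors alone give a contradiction. The proof uses no outside results beyond Stirling's formula and the Cauchy--Schwarz inequality.

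\section{Proof of Theorem \ref{theorem:main}}

\subsection{Outline}

We take the number of colours as the parameter. By the first moment bound in Section~\ref{section:preliminaries}, $k$ colours are not enough for a random graph on $2k\log_2 k+\Omega(k)$ vertices. The derivative of $2k\log_2 k$ is $2\log_2(ek)$. We round this to the nearest integer and sum, setting
\begin{equation}\label{eq:def}
 a_k=\left\lfloor 2\log_2(ek)+\tfrac12\right\rfloor,\qquad
 n_k=a_1+\dots+a_k,\qquad
 \chi_k=\chi(G_{n_k,\frac12})
\end{equation}
for $k\ge1$. As $k\to\infty$, we have
\begin{equation}\label{eq:sizes}
 2^{a_k/2}=\Theta(k)\quad\text{ and }\quad n_k\sim ka_k\sim 2k\log_2 k.
\end{equation}

In Section~\ref{section:sizes} we check two properties of these sizes. First, $n_k$ infinitely often exceeds $2k\log_2k$ by a fixed multiple of $k$. Second, the number of independent sets of size $a_k$ in $G_{n_k,\frac12}$ has standard deviation at most $k^{-\frac14+o(1)}$ times its mean. In Section~\ref{section:comparison} we deduce that passing from $\chi_{k-1}$ to $\chi_k$ costs at most one colour, up to an error probability of $k^{-\frac14+o(1)}$. Concentration would let us clear the accumulated error after every block of somewhat fewer than $k^{\frac14}$ steps, for the price of one interval length. In Section~\ref{section:finishing} this gives a colouring of $G_{n_k,\frac12}$ with $k+o(k/\log k)$ colours, which the first property rules out.

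\subsection{Preliminaries}\label{section:preliminaries}

We use the lower bound of Panagiotou and Steger~\cite{PS} in the following form.

\begin{lemma}\label{lemma:firstmoment}
Fix $\delta>0$. If $m\to\infty$ and $n\ge(2\log_2 m+\delta)m$, where $m$ and $n$ are integers, then whp $\chi(G_{n,\frac12})>m$.
\end{lemma}

\begin{proof}
By passing to an induced subgraph we may take $n=\lceil(2\log_2m+\delta)m\rceil$, so that $\log_2 m!\sim n/2$. An $m$-colourable graph on $n\ge m$ vertices has a partition into exactly $m$ non-empty independent sets. There are at most $m^n/m!$ partitions into $m$ non-empty parts, and by Cauchy--Schwarz each has at least $\frac n2\left(\frac nm-1\right)$ pairs of vertices inside its parts. Hence
\[
 \Pb\left(\chi(G_{n,\frac12})\le m\right)
 \le\frac{m^n}{m!}\,2^{-\frac n2\left(\frac nm-1\right)}
 \le\frac{2^{(1-\delta)n/2}}{m!}
 =2^{-\delta n/2+o(n)}.\qedhere
\]
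\end{proof}

\subsection{Properties of the selected sizes}\label{section:sizes}

The rounding in~\eqref{eq:def} goes upwards and downwards in long alternating runs. At the end of an upward run there is a surplus of vertices.

\begin{lemma}\label{lemma:surplus}
There is a constant $\gamma>0$ such that $n_k\ge(2\log_2k+\gamma)k$ for infinitely many $k$.
\end{lemma}

\begin{proof}
Let $b$ be a large integer and let $k=\lceil 2^{b/2}/e\rceil$, so that $b\le2\log_2(ek)=b+o(1)$. If $a_j\le b-i$ for positive integers $i$ and $j$, then $2\log_2(ej)<2\log_2(ek)-i+\frac12$, that is, $j<2^{\frac14-\frac i2}k$. Therefore
\[
 bk-n_k=\sum_{j=1}^k(b-a_j)
 \le\sum_{i\ge1}\big|\{j\ge1: a_j\le b-i\}\big|
 \le k\sum_{i\ge1}2^{\frac14-\frac i2}
 =\frac{k}{2^{1/4}-2^{-1/4}}.
\]
Writing $x=\frac14\log2$, we obtain
\[
 \frac{n_k}{k}-2\log_2k
 \ge\frac{2}{\log2}-\frac1{2^{1/4}-2^{-1/4}}-o(1)
 =\frac1{2x}-\frac1{2\sinh x}-o(1).
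\]
The lemma follows because $\sinh x>x$.
\end{proof}

On the other hand, we never round up by more than $\frac12$, so independent sets of size $a_k$ remain plentiful. The next proof is the usual variance calculation for cliques (see~\cite{BE} or~\cite[\S4.5]{AS}).

\begin{lemma}\label{lemma:variance}
Let $X$ count the independent sets of size $a_k$ in $G_{n_k,\frac12}$, and let $\mu=\E[X]$. Then
\[
 \Var(X)\le k^{-\frac12+o(1)}\mu^2.
\]
\end{lemma}

\begin{proof}
Write $a=a_k$ and $n=n_k$. By Stirling's formula and~\eqref{eq:sizes} we have $\binom na^{1/a}\sim en/a\sim ek$, while $2^{(a-1)/2}\le2^{-1/4}ek$ by~\eqref{eq:def}. Thus
\begin{equation}\label{eq:mu}
 \mu=\binom na2^{-\binom a2}\ge\left(2^{1/4}+o(1)\right)^a=k^{\frac12+o(1)}.
\end{equation}
Pairs of sets with at most one common vertex contribute nothing to the variance, so
\[
 \frac{\Var(X)}{\mu^2}\le\sum_{i=2}^a g_i,
 \quad\text{ where }\quad
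 g_i=\frac{\binom ai\binom{n-a}{a-i}}{\binom na}\,2^{\binom i2}.
\]
By~\eqref{eq:sizes}, both $a^22^{a/4}/n$ and $2an2^{-3a/4}$ are $k^{-\frac12+o(1)}$. For $2\le i\le a/2$, the bound $\binom{n-a}{a-i}\le\binom{n-i}{a-i}\le(a/n)^i\binom na$ gives
\[
 g_i\le\left(a^22^{a/4}/n\right)^i\le k^{-1+o(1)}.
\]
For $a/2<i\le a$ and large $k$, the identity $\binom a2-\binom i2=(a-i)(a+i-1)/2$ gives
\[
 \mu g_i\le\left(an2^{-(a+i-1)/2}\right)^{a-i}\le\left(2an2^{-3a/4}\right)^{a-i}\le1.
\]
The sum is therefore at most $a\left(k^{-1+o(1)}+1/\mu\right)$, and we finish by~\eqref{eq:mu}.
\end{proof}

\subsection{Comparing consecutive distributions}\label{section:comparison}

\begin{lemma}\label{lemma:step}
Uniformly over all real $t$,
\[
 \Pb(\chi_k\le t+1)\ge\Pb(\chi_{k-1}\le t)-k^{-\frac14+o(1)}.
\]
\end{lemma}

\begin{proof}
Let $G=G_{n_k,\frac12}$, and let $X$ and $\mu$ be as in Lemma~\ref{lemma:variance}. Let $Y$ count the independent sets $S$ of size $a_k$ for which $\chi(G-S)\le t$. For any fixed set $S$ of this size, $G-S$ is distributed as $G_{n_{k-1},\frac12}$ and is independent of the edges inside $S$. So
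\[
 \E[Y]=\mu\,\Pb(\chi_{k-1}\le t).
\]
If $Y>0$, then $\chi(G)\le t+1$, since we may give $S$ a colour of its own. Hence
\[
 Y\le X\,\mathbf 1_{\{\chi(G)\le t+1\}}\le\mu\,\mathbf 1_{\{\chi(G)\le t+1\}}+|X-\mu|.
\]
Take expectations and divide by $\mu$, noting that $\E|X-\mu|\le\sqrt{\Var(X)}\le k^{-\frac14+o(1)}\mu$ by Lemma~\ref{lemma:variance}.
\end{proof}

\subsection{Finishing the proof}\label{section:finishing}

Suppose for a contradiction that $\Pb(\chi(G_{n,\frac12})\in I_n)\ge\frac23$ for all large $n$. We may assume that $c>0$ and that the intervals are closed. Write $I_{n_k}=[s_k,t_k]$, and fix $\beta$ with $c<\beta<\frac14$.

Let $k_0$ be a sufficiently large integer. For $k\ge k_0$ and $1\le r\le k^\beta$, applying Lemma~\ref{lemma:step} at $k+1,\dots,k+r$ gives
\[
 \Pb(\chi_{k+r}\le t_k+r)\ge\Pb(\chi_k\le t_k)-k^{\beta-\frac14+o(1)}>\frac13.
\]
As $\Pb(\chi_{k+r}<s_{k+r})\le\frac13$, this forces $s_{k+r}\le t_k+r$, and so
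\begin{equation}\label{eq:block}
 t_{k+r}\le t_k+r+n_{k+r}^{\,c}.
\end{equation}

Given $K>k_0$, move from $k_0$ to $K$ by steps $k\mapsto\min(k+\lfloor k^\beta\rfloor,K)$. Only $O(2^{j(1-\beta)})$ of these steps start in $[2^j,2^{j+1})$, so there are $O(K^{1-\beta})$ in all. Summing~\eqref{eq:block} over them and using~\eqref{eq:sizes},
\[
 t_K\le t_{k_0}+K+O\left(K^{1-\beta}n_K^{\,c}\right)\le K+K^{1-\beta+c+o(1)}.
\]
Let $m=K+\lceil K/\log^2K\rceil$. Since $c<\beta$, for all large $K$ we have $t_K\le m$ and hence
\begin{equation}\label{eq:toogood}
 \Pb(\chi_K\le m)\ge\frac23.
\end{equation}

However, $m\sim K$ and $2m\log_2m=2K\log_2K+o(K)$. So by Lemma~\ref{lemma:surplus}, there are infinitely many $K$ with $n_K\ge(2\log_2m+\gamma/2)m$. Along these values, $\Pb(\chi_K\le m)\to0$ by Lemma~\ref{lemma:firstmoment}. This contradicts~\eqref{eq:toogood}. \qed

\section{Remarks and open questions}

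\begin{itemize}
\item Theorem~\ref{theorem:main} holds for every constant $p\in(0,1)$, with the same proof. Replace $2$ by $1/(1-p)$ wherever it is the base of a logarithm or of a power. Lemma~\ref{lemma:surplus} then comes down to $\sinh x>x$ for $x=-\frac14\log(1-p)$. The case $p>1-1/e^2$, where the formula in Theorem~\ref{theorem:estimate} takes a different shape~\cite{H18}, needs no separate treatment.

\item The exponent $\frac14$ comes from rounding to the nearest integer, and there is a little room to spare. Replace the term $\frac12$ in~\eqref{eq:def} by $1-\theta$, where $0<\theta<1$. Then~\eqref{eq:mu} becomes $\mu\ge k^{\theta+o(1)}$, the error in Lemma~\ref{lemma:step} becomes $k^{-\theta/2+o(1)}$, and the proof of Lemma~\ref{lemma:surplus} goes through provided that
\[
 \frac{2^{\theta/2}}{\sqrt2-1}<\frac2{\log2}.
\]
So Theorem~\ref{theorem:main} holds for all $c<\log_2\big(2(\sqrt2-1)/\log2\big)=0.257\ldots$.

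\item We do not recover the range $c<\frac12$ of Heckel and Riordan~\cite{HR}, because for larger $\theta$ the downward roundings outweigh the upward ones. Can that range also be reached without the upper bound in Theorem~\ref{theorem:estimate}?

\item As in~\cite{H21,HR}, the conclusion concerns infinitely many $n$, and the argument does not identify any particular one. It would be interesting to have a lower bound on the fluctuations for every large $n$.
\end{itemize}

\end{document}
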